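# Linear-non-linear substitution determines the differential calculus

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study derivatives on linear-non-linear theories with products and function sorts. A derivative is only required to fix linear terms and to obey the chain rule; no addition or zero is assumed. We show that a theory has at most one derivative. We then classify the possibilities: every derivative splits canonically into an additive part, an affine part and a degenerate cartesian part. Finally, we identify differential λ-categories with the pointed theories that admit a derivative. Their addition, their Leibniz rule and the symmetry of their second derivatives all follow from the chain rule and the linearity of derivatives.

---

The differential λ-calculus of Ehrhard and Regnier [9] rests on two kinds of structure. One is logical: a variable may be linear or not, and a derivative is linear in its increment. The other is algebraic: terms can be added, and the derivative in a variable which occurs twice is a sum. The standard semantics [3, 4, 6] takes addition as given and then imposes a list of axioms on the derivative.

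Hyland and Tasson [12] regard the first kind of structure as the essential one. They construct a 2-monad describing contexts with both kinds of variable, as a first step towards a foundation for the differential calculus. Their theories have sets of terms and no sums. So the programme raises a basic question: how much of the calculus is carried by substitution alone? We answer it for theories with products and function sorts.

The notion of derivative is the evident one. Write linear variables to the left of a semicolon and non-linear variables to the right. A derivative is an operation

$$\frac{\Gamma\,;\ \Delta,x:A\ \vdash\ t:B}{\Gamma,v:A\,;\ \Delta,x:A\ \vdash\ \partial_x t\cdot v:B}$$

which fixes terms already linear in $x$ and satisfies the chain rule for substitution into a single variable. We say nothing about constants, repeated variables or second derivatives. Nonetheless we prove the following.

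1. **There is at most one derivative.** Being differential is a property of a linear-non-linear theory.
2. **There are exactly three kinds of calculus.** Every derivative splits into the usual additive calculus, the calculus of affine approximation, and a degenerate calculus in which linear variables may be copied and discarded.
3. **The pointed case is the standard semantics.** Pointed theories, in which the terminal sort is a zero object, give exactly the differential λ-categories.

The closest earlier work is Lemay's [15]. He asks whether there is a non-additive version of differential linear categories. He shows that a codereliction on a monoidal *bialgebra* modality induces an additive enrichment, and that coderelictions are unique. He needs neither products nor function sorts, but the bialgebra multiplication already supplies an addition of non-linear arguments. We assume nothing of this kind, and we find all the non-additive cases. Other economical axiomatisations [2, 7, 10, 11, 13] start from sums, as does coherent differentiation [8], where the sums are partial. In particular, the Leibniz and interchange rules are known to be redundant in additive models of Linear Logic [2].

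The idea that addition is the derivative of a multiplication comes from Lie theory, and Lawvere uses it in synthetic differential geometry [14]. In the additive case our operation $\Sigma$ is the multiplication of the tangent monad studied by Manzyuk [16]. Our arguments use only the description of theories by terms and substitution, and not the 2-monad of [12] or its extension to profunctors.

### Content

Section 1 recalls linear-non-linear theories (1.1), differential λ-categories (1.2) and decomposition operations (1.3). In Section 2 we define derivatives (2.1) and show that all of them obey a Leibniz rule, given by the derivative of evaluation (2.2). We encapsulate its properties in a variety of algebras and determine that variety (2.3). The classification is Theorem 2.10 and uniqueness is Theorem 2.12. Section 3 characterises differential λ-categories in Theorem 3.1, describes the other two calculi, and treats Linear Logic and the untyped calculus.

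## 1 Background

### 1.1 Linear-non-linear theories

A *linear-non-linear theory*, or just *theory*, has a collection of sorts and sets of terms $\Gamma;\Delta\vdash t:B$. The variables of $\Gamma$ are linear and those of $\Delta$ are non-linear. Variables are terms, contexts may be permuted, and $\Delta$ admits weakening and contraction. A linear variable may be made non-linear.

A term may be substituted for a variable of either kind. When it is substituted for a non-linear variable, all its own variables become non-linear. These operations satisfy the usual unit and associativity laws of substitution. See [12], and [18] for the multicategorical formulation.

We write $|t|$ for $t$ with all its variables made non-linear. The operation $t\mapsto|t|$ preserves substitution.

**Definition 1.1.** A theory is *closed* if it has the following.

- *Products.* There are sorts $A\times B$ and $1$, with linear projections. In every context, a term of sort $A\times B$ corresponds by projection to a pair of terms, and there is just one term $*$ of sort $1$.
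- *Function sorts.* There are sorts $A\Rightarrow B$ with an application $fx$ which is linear in $f$ and non-linear in $x$. Application induces a bijection between terms $\Gamma;\Delta\vdash A\Rightarrow B$ and terms $\Gamma;\Delta,x:A\vdash B$.

We also require throughout that every sort has a closed term. A closed theory is *pointed* if, in each context containing a linear variable of sort $1$, there is exactly one term of each sort.

The purely non-linear terms of a closed theory form a cartesian closed category, its *non-linear part*. We calculate there with the simply typed λ-calculus. A *map* means a term of function sort, and it may contain parameters. We write $Kb=\lambda x.b$ and $\mathrm{ev}(f,x)=fx$.

**Example 1.2.** A model of intuitionistic Linear Logic with finite products gives a theory. The terms $A_1,\dots,A_n;C_1,\dots,C_m\vdash B$ are the morphisms
$$A_1\otimes\dots\otimes A_n\otimes{!C_1}\otimes\dots\otimes{!C_m}\to B,$$
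and $A\Rightarrow B$ is ${!A}\multimap B$. If the terminal object is a zero object, this theory is closed and pointed.

### 1.2 Differential λ-categories

**Definition 1.3** ([4, 6]). A *differential λ-category* is a cartesian closed category with two further structures. First, its hom-sets are commutative monoids, and precomposition, pairing and currying are additive. Secondly, each $f:A\to B$ has a derivative $Df:A\times A\to B$, subject to:

- (D1) $D(f+g)=Df+Dg$ and $D0=0$;
- (D2) $Df(x,v)$ is additive in $v$;
- (D3) $Df(x,v)=fv$ when $f$ is an identity or a projection;
- (D4) $D\langle f,g\rangle=\langle Df,Dg\rangle$;
- (D5) $D(g\circ f)(x,v)=Dg(fx,Df(x,v))$;
- (D6) $DDf((x,r),(0,v))=Df(x,v)$;
- (D7) $DDf((x,r),(s,0))=DDf((x,s),(r,0))$;
- (D8) the derivative of $x\mapsto\lambda y.f(x,y)$ at $(x,v)$ is $\lambda y.Df((x,y),(v,0))$.

Here "additive" includes the preservation of $0$.

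### 1.3 Decomposition operations

An algebra is *commutative* if each of its basic operations is a homomorphism. The same is then true of every term operation. The following is standard [17].

**Lemma 1.4.** *Let $\tau$ be a binary term operation of a commutative algebra $X$, satisfying*
$$\tau(u,u)=u,\qquad \tau(u,\tau(u',k))=\tau(u,k).$$
*Then $X\cong X_1\times X_2$, where $X_1$ and $X_2$ are quotients of $X$ on which $\tau$ is the first and second projection respectively. Homomorphisms between such algebras act factorwise.*

*Proof.* Since $\tau$ commutes with itself,
$$\tau(\tau(u,u'),k)=\tau(\tau(u,u'),\tau(u,k))=\tau(\tau(u,u),\tau(u',k))=\tau(u,k).$$
Put $u\equiv_1u'$ if $\tau(u,-)=\tau(u',-)$, and $k\equiv_2k'$ if $\tau(-,k)=\tau(-,k')$. These conditions are equivalent to the equations $\tau(u,u')=u'$ and $\tau(k,k')=k$ respectively. So they define congruences, and homomorphisms preserve them. Finally, $\tau(u,k)$ is the unique element which is $\equiv_1u$ and $\equiv_2k$. ∎

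We also use the Eckmann–Hilton argument. If two binary operations have a common unit and one is a homomorphism for the other, then they coincide and are commutative and associative.

## 2 The calculus induced by a chain rule

### 2.1 Derivatives and linearity

**Definition 2.1.** A *derivative* on a closed theory is an operation $t\mapsto\partial_xt\cdot v$ of the type displayed in the opening. It must commute with the structural rules on the other variables, and with substitution for them of terms not containing $x$ or $v$. It must also satisfy two rules.

- *Linear rule.* If $t$ is linear in $x$, and $t^\circ$ is $t$ with $x$ made non-linear, then $\partial_xt^\circ\cdot v=t[v/x]$.
- *Chain rule.* For purely non-linear terms $\Delta,y\vdash r$ and $\Delta,x\vdash s$,
$$\partial_x(r[s/y])\cdot v=(\partial_yr\cdot u)\,[\,s/y,\ \partial_xs\cdot v/u\,].$$

**Proposition 2.2.** *In a closed theory with a derivative, $t\mapsto|t|$ is injective. A purely non-linear term $t$ comes from a term linear in $x_1,\dots,x_n$ if and only if $\partial_{x_i}t\cdot v=t[v/x_i]$ for each $i$.*

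*Proof.* Let $a$ be a closed term of the sort of $x$. By the linear rule, a term $t$ linear in $x$ is recovered from $t^\circ$ as $(\partial_xt^\circ\cdot v)[a/x]$. Repeating this for each linear variable gives injectivity.

The stated condition is necessary by the linear rule. For sufficiency, suppose inductively that $t=|s|$ with $s$ linear in $x_1,\dots,x_{n-1}$. Then $(\partial_{x_n}s\cdot v)[a/x_n]$ is linear in $x_1,\dots,x_{n-1},v$, and its underlying non-linear term is $t[v/x_n]$. ∎

So we may work entirely in the non-linear part. There the derivative is determined by the terms $f'(x)v=\partial_x(fx)\cdot v$, since $\partial_xt\cdot v=(\lambda x.t)'(x)v$.

**Definition 2.3.** An *operator* on a cartesian closed category is a family of terms $f'(x)v:B$, in variables $f:A\Rightarrow B$ and $x,v:A$. A map $\ell$ is *linear* if $\ell'(x)v=\ell v$. We consider four conditions on an operator.

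- **(C)** $(g\circ f)'(x)v=g'(fx)(f'(x)v)$.
- **(E)** Identities, projections and the evaluation maps $\lambda h.ha$ are linear.
- **(I)** The map $f'(x)$ is linear.
- **(F)** The map $\lambda f.f'(x)v$ is linear.

The operator of a derivative satisfies all four. The first is the chain rule. The others are instances of the linear rule, because $fx$ is linear in $f$ and $\partial_x(fx)\cdot v$ is linear in both $f$ and $v$.

For any operator we write $\partial_xt\cdot v$ for $(\lambda x.t)'(x)v$, and we omit the increment $v$ when it is understood. Increments are fresh variables. A phrase such as "at $h=\pi_1$ with increment $\pi_2$" means that we substitute after differentiating.

**Lemma 2.4.** *Suppose that an operator satisfies* (C) *and* (E).

1. *Differentiation commutes with applying a linear map, with pairing and with abstraction.*
2. *There is a map $o:B\to B$ with $(Kb)'(x)v=ob$ for every sort of $x$. We have $f'(x)(ox)=o(fx)$, so linear maps commute with $o$.*
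3. *Partial derivatives are given by $\partial_xf(x,y)\cdot v=f'(x,y)(v,oy)$, and similarly in $y$.*
4. *If* (I) *holds, then $oo=o$.*
5. *If* (F) *holds, then $o$ is linear and $\partial_y\partial_xt=\partial_x\partial_yt$ for distinct variables $x,y$.*

*Proof.* (1) The first claim is (C). The others follow by applying projections and evaluation maps. In particular $K$ is linear, as are precomposition with any map and postcomposition with a linear map.

(2) Define $ob=(Kb)'(*)(*)$, and factor a constant map through $1$. For the equation, apply (C) to $f\circ Kx=K(fx)$.

(3) Apply (C) to the composite of $x\mapsto(x,y)$ and $f$.

(4) The map $(Kb)'(x)=K(ob)$ is linear, so $o(ob)=ob$.

(5) The map $o$ is the composite of $K$ with a map as in (F). Also $\partial_xt\cdot v$ is the value of the linear map $\varphi\mapsto\varphi'(x)v$ at $\lambda x.t$. So (1) applies. ∎

**Proposition 2.5.** *Suppose that every object of a cartesian closed category has a point. Then each operator satisfying* (C), (E), (I), (F) *comes from a closed theory with a derivative, unique up to isomorphism.*

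*Proof.* By Proposition 2.2, the terms $\Gamma;\Delta\vdash B$ must be the λ-terms linear in each variable of $\Gamma$ separately. These are closed under substitution by (C), and they have products and function sorts by Lemma 2.4(1). The term $\partial_xt\cdot v$ is linear in $v$ by (I), and in the variables of $\Gamma$ by Lemma 2.4(5). The two rules of Definition 2.1 are immediate. ∎

For the rest of Section 2 we fix a closed theory with a derivative.

### 2.2 The derivative of evaluation

Write $\pi_i$ for the projections $B^n\to B$, regarded as closed terms of sort $B^n\Rightarrow B$.

**Definition 2.6.** Using $\mathrm{ev}:(B^2\Rightarrow B)\times B^2\to B$, we define $\Sigma:B^4\to B$ by
$$\Sigma(a,b,c,k)=\mathrm{ev}'\big(\pi_1,(a,c)\big)\big(\pi_2,(b,k)\big).$$

Let $t$ be a term with variables $x,y$, whose increments are $v,w$. Write
$$t_x=\partial_xt\cdot v,\qquad t_y=\partial_yt\cdot w,\qquad t_{xy}=\partial_x(t_y)\cdot v,$$
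and write $dt$ for the derivative in the pair $(x,y)$ with increment $(v,w)$. We call $(t,t_x,t_y,t_{xy})$ the *data* of $t$.

**Proposition 2.7** (Leibniz rule). *For every term $t$, we have $dt=\Sigma(t,t_x,t_y,t_{xy})$.*

*Proof.* Put $\varphi=\lambda x.t$ and $\psi=\lambda x.t_y$. Since $t=\mathrm{ev}(\lambda x.t,x)$, the chain rule gives $dt=\mathrm{ev}'(\varphi,x)(\psi,v)$. So $dt$ depends only on $\varphi,\psi,x,v$.

Hold $\varphi$ and $\psi$ fixed. Consider $\tilde t=h(\varphi x,\psi x)$ in the variables $x$ and $h$, at $h=\pi_1$ with increment $\pi_2$. It gives the same $\varphi$ and $\psi$, so $dt=d\tilde t$. Applying the chain rule to $\tilde t=\mathrm{ev}(h,(\varphi x,\psi x))$, we get
$$d\tilde t=\mathrm{ev}'\big(\pi_1,(\varphi x,\psi x)\big)\big(\pi_2,(\varphi'(x)v,\psi'(x)v)\big)=\Sigma(t,t_x,t_y,t_{xy}).\qquad∎$$

Every quadruple occurs as the data of a term. Indeed, take
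$$G=h\big(g(a,b),\,g(c,k)\big)$$
in the variables $g,h:B^2\Rightarrow B$, both at $\pi_1$ with increment $\pi_2$. By (E) its data are $(a,b,c,k)$.

**Proposition 2.8.** *The map $\Sigma$ is linear, and every linear map commutes with it. Moreover*

$$\Sigma(a,b,c,k)=\Sigma(a,c,b,k),\tag{1}$$
$$\Sigma(a,b,oa,ob)=b,\tag{2}$$
$$\Sigma\big(oa,b,c,\Sigma(p,q,r,k)\big)=\Sigma(a,b,c,k).\tag{3}$$

*Proof.* If $\ell$ is linear, then $\ell G$ has data $(\ell a,\ell b,\ell c,\ell k)$ and $d(\ell G)=\ell(dG)$. So $\ell$ commutes with $\Sigma$.

Regard $z=(a,b,c,k)$ as a variable with increment $\bar z$. By Lemma 2.4(5), $\partial_z$ commutes with $d$, $\partial_g$ and $\partial_h$. Hence $\partial_zG$ has data $\bar z$, and
$$\partial_z\Sigma(z)=\partial_z\,dG=d(\partial_zG)=\Sigma(\bar z).$$
So $\Sigma$ is linear.

For (1), compute $dG$ with the roles of $g$ and $h$ exchanged, using Lemma 2.4(5). For (2), apply Proposition 2.7 to $g(a,b)$, regarded as a term in $g$ and $h$. Its derivative is $b$ and its data are $(a,b,oa,ob)$.

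For (3), take $t=hz$ with $h:B^3\Rightarrow B$ and $z:B^3$, and let $v,w$ be the increments of $h,z$. Put $m(v,w)=v'(z)w$. At $h=\pi_1$, Proposition 2.7 gives
$$dt=\Sigma\big(z_1,\ vz,\ w_1,\ m(v,w)\big).$$
By (I) this is linear in the pair $(v,w)$. We differentiate it in that pair, with increment $(\bar v,\bar w)$. The term $m$ is linear in $v$ and in $w$ separately, so Proposition 2.7 computes its derivative. As $\Sigma$ is linear, we obtain
$$\Sigma\Big(oz_1,\ \bar vz,\ \bar w_1,\ \Sigma\big(m(v,w),m(\bar v,w),m(v,\bar w),m(\bar v,\bar w)\big)\Big)=\Sigma\big(z_1,\ \bar vz,\ \bar w_1,\ m(\bar v,\bar w)\big).$$
Now put $v=\pi_3$ and $\bar v=\pi_2$. Since $m(\pi_i,w)=w_i$, this reads
$$\Sigma\big(oz_1,z_2,\bar w_1,\Sigma(w_3,w_2,\bar w_3,\bar w_2)\big)=\Sigma(z_1,z_2,\bar w_1,\bar w_2).$$
The seven variables shown are independent, so (3) follows. ∎

**Remark.** Equation (3) is where the linearity of the increment does its work. For arbitrary maps between abelian groups, the finite difference $f(x+v)-fx$ satisfies (C), (E) and (F), as in [1]. It has $\Sigma(a,b,c,k)=b+c+k$, which violates (3).

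### 2.3 Increment algebras

An *increment algebra* is a non-empty commutative algebra $(X,o,\Sigma)$ satisfying $oo=o$ and (1)–(3). There are three evident kinds.

| kind | $X$ | $oa$ | $\Sigma(a,b,c,k)$ |
|---|---|---|---|
| additive | a commutative monoid | $0$ | $b+c$ |
| affine | an abelian heap | $a$ | $b-a+c$ |
| cartesian | a set | $a$ | $k$ |

An abelian heap is an abelian group of which only the operation $b-a+c$ is retained.

**Proposition 2.9.** *Every increment algebra is canonically a product $X_{\rm add}\times X_{\rm aff}\times X_{\rm cart}$ of algebras of the three kinds. Homomorphisms act factorwise.*

*Proof.* Replacing $a$ by $oa$ in (3) leaves the left side unchanged. Hence
$$\Sigma(oa,b,c,k)=\Sigma(a,b,c,k)=\Sigma\big(a,b,c,\Sigma(p,q,r,k)\big).\tag{4}$$
By (2) we have $k=\Sigma(k,k,ok,ok)$. So (4) gives
$$\Sigma(a,b,c,k)=\Sigma(a,b,c,ok).\tag{5}$$

*The cartesian factor.* Put $\tau(u,k)=\Sigma(u,u,ou,k)$. Then $\tau(u,u)=u$ by (5) and (2), and $\tau(u,\tau(u',k))=\tau(u,k)$ by (4). Lemma 1.4 gives $X\cong X_1\times X_2$.

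In $X_2$ we have $k=\tau(u,k)=\tau(u,ok)=ok$, and
$$\Sigma(a,b,c,k)=\tau\big(u,\Sigma(a,b,c,k)\big)=\tau(u,k)=k.$$
So $X_2$ is cartesian.

In $X_1$ we have
$$\Sigma(a,b,c,k')=\Sigma\big(a,b,c,\tau(k',k)\big)=\Sigma(a,b,c,k).$$
So the last argument is irrelevant there, and we omit it. Equations (1) and (2) now say that $\Sigma(a,b,oa)=\Sigma(a,oa,b)=b$.

*The other two factors.* On $X_1$ put $\kappa(u,w)=\Sigma(u,u,ow)$. Then $\kappa(u,u)=u$, and
$$o\kappa(u,w)=\Sigma(ou,ou,ow)=ow.$$
As $\kappa(u,w)$ depends on $w$ only through $ow$, we get $\kappa(u,\kappa(u',w))=\kappa(u,w)$. So Lemma 1.4 applies again.

In the first factor, $ou=o\kappa(u,w)=ow$. Thus $o$ has a constant value $0$, and (4) gives $\Sigma(a,b,c)=\Sigma(0,b,c)$. Call this $b+c$. The operation $+$ has unit $0$ and commutes with itself, so it makes the factor a commutative monoid.

In the second factor, $w=\kappa(u,w)=\kappa(u,ow)=ow$. Hence $\Sigma(a,b,a)=\Sigma(a,a,b)=b$. Choose any element $0$. As before, $b+c=\Sigma(0,b,c)$ is a commutative monoid structure. Apply the commutation of $\Sigma$ with itself to the matrix with rows $(a,a,0)$, $(a,b,c)$, $(0,a,0)$. This gives
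$$\Sigma(a,b,c)+a=b+c.$$
Taking $b=c=0$ shows that negatives exist, and then $\Sigma(a,b,c)=b-a+c$. ∎

### 2.4 Classification and uniqueness

**Theorem 2.10.** *In a closed theory with a derivative, the set $X$ of terms of a given sort in a given context is canonically a product*
$$X\cong X_{\rm add}\times X_{\rm aff}\times X_{\rm cart}$$
*of a commutative monoid, an abelian heap and a set. Substitution for variables, substitution into a linear position and differentiation all act factorwise and preserve these structures.*

*Suppose that $r$ does not contain $x$, and that $t$ has non-linear variables $x,y$ of the same sort. Evaluate the data of $t$ at $y=x$, with both increments equal to $v$. Then the following equations hold between the underlying non-linear terms.*

| factor | $\partial_xr\cdot v$ | $\partial_x(t[x/y])\cdot v$ |
|---|---|---|
| additive | $0$ | $t_x+t_y$ |
| affine | $r$ | $t_x-t+t_y$ |
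| cartesian | $r$ | $t_{xy}$ |

*Proof.* The set $X$ is non-empty. Indeed, we may start from a closed term, differentiate in dummy variables to introduce the required linear variables, and substitute closed terms for the dummies.

The maps $o$ and $\Sigma$ are linear, so by Proposition 2.2 they are given by linear terms and act on $X$. They commute with all linear maps. In particular they commute with projections and with one another, so $X$ is a commutative algebra. By Lemma 2.4, Proposition 2.8 and the injectivity of $|-|$, it is an increment algebra. Proposition 2.9 gives the decomposition.

Substitution for variables is clearly a homomorphism. Substitution into a linear position is one because linear maps commute with $o$ and $\Sigma$. Differentiation is one because $o$ and $\Sigma$ are linear.

Finally, $\partial_xr\cdot v=or$. The diagonal is linear, so $\partial_x(t[x/y])\cdot v$ is $dt$ at $y=x$ and $w=v$. Proposition 2.7 now gives the table. ∎

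For uniqueness, suppose that the theory has a second derivative operation $\tilde\partial$, with operator $f^*(x)v$. By Proposition 2.2, the two operators have the same linear maps. For a map $f$, put $\Phi(x,r)=f'(x)r$ and $\Psi(x,r)=f^*(x)r$.

**Proposition 2.11.** *We have $\Psi'(x,r)(s,k)=\Phi^*(x,s)(r,k)$.*

*Proof.* The map $\varphi\mapsto\varphi^*(x)v$ is linear. So $\partial$ and $\tilde\partial$ commute in distinct variables, as in Lemma 2.4(5). We apply this to
$$t=f\big(h(g(x,r),g(s,k))\big),$$
with $g$ and $h$ both at $\pi_1$ with increment $\pi_2$.

On the one hand, $\partial_ht=\Phi(g(x,r),g(s,k))$. Hence $\tilde\partial_g\partial_ht=\Phi^*(x,s)(r,k)$.

On the other hand, $\tilde\partial_gt=\Psi(Jh)$, where
$$Jh=\big(h(x,s),\ h^*(x,s)(r,k)\big).$$
The map $J$ is linear, with $J\pi_1=(x,r)$ and $J\pi_2=(s,k)$. Hence $\partial_h\tilde\partial_gt=\Psi'(x,r)(s,k)$. ∎

**Theorem 2.12.** *A closed theory has at most one derivative.*

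*Proof.* Let $o$ and $\tilde o$ belong to the two derivatives. In Proposition 2.11 put $s=ox$ and $r=\tilde ox$. By Lemma 2.4(3), each side becomes a partial derivative in the second argument. Both $\Psi$ and $\Phi$ are linear in that argument. So the equation reads $f^*(x)k=f'(x)k$. ∎

Say that a theory has *linear function sorts* if there are sorts $A\multimap B$ which classify terms with a further linear variable of sort $A$.

**Corollary 2.13.** *Consider two closed theories with linear function sorts and derivatives. Any map of theories between them which preserves products and both kinds of function sort preserves the derivative.*

*Proof.* In such a theory a derivative amounts to a family of terms $f'(x)v$, linear in $f$ and $v$, satisfying two equations. These are (C), for variables $f$ and $g$, and the linear rule, for a variable of sort $A\multimap B$. The map preserves these equations.

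Now form the theory with the sorts of the source and the terms of the target. It carries both the image derivative and the derivative of the target. They agree by Theorem 2.12. ∎

## 3 The differential λ-calculus

### 3.1 Differential λ-categories without addition

We now single out the additive kind by one more condition on an operator.

- **(Z)** There are closed terms $0$ such that $ob=0$ for all $b$.

In this case even (F) is redundant.

**Theorem 3.1.** *For a cartesian closed category, the following are in bijection:*

1. *structures of a differential λ-category;*
2. *operators satisfying* (C), (E), (I) *and* (Z);
3. *pointed closed theories with this non-linear part which admit a derivative, up to isomorphism over the non-linear part.*

*Proof.* Take an operator as in (2). By Lemma 2.4(2), linear maps preserve $0$. We do not assume (F).

*Addition.* Using $\mathrm{ev}:(B\Rightarrow B)\times B\to B$, define
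$$u+v=\mathrm{ev}'(\mathrm{id},0)(Ku,v).$$
This is linear in $(u,v)$ by (I). Lemma 2.4(3) gives $u+0=u$ and $0+v=v$.

Let $\ell:B\to C$ be linear. Differentiate the identities $\ell(hy)=(\ell\circ h)y$ and $h(\ell y)=(h\circ\ell)y$ in $(h,y)$ at $(\mathrm{id},0)$. Use the increments $(Ku,v)$ and $(K\ell u,v)$ respectively. We get
$$\ell(u+v)=\mathrm{ev}'(\ell,0)(K\ell u,v)=\ell u+\ell v.$$
So linear maps are additive. In particular $+$ commutes with itself, and it is therefore a commutative monoid structure. It is computed componentwise on products and pointwise on function sorts. The term $f'(x)v$ is additive in $v$ by (I), and additive in $f$ because $+$ is linear.

*Mixed partial derivatives.* Put $\Theta(c,k)=\partial_h(h'(c)k)$, at $h=0$ with increment $\mathrm{id}$, and put $\theta k=\Theta(0,k)$. We claim that, for any term $t$ and distinct variables $x,y$,
$$\partial_y\partial_xt=\theta(\partial_x\partial_yt).\tag{6}$$

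Let $\Lambda\varphi=\varphi'(x)v$. Differentiating $\Lambda(\varphi+\chi)=\Lambda\varphi+\Lambda\chi$ in $\chi$ at $0$ shows that $\Lambda'(\varphi)=\Lambda'(0)$. Hence
$$\partial_y\partial_xt=\Lambda'(0)\psi,\qquad\text{where }\psi=\lambda x.\partial_yt.$$
For any $\psi$, apply this formula to the term $h(\psi x)$, at $h=0$ with increment $\mathrm{id}$. It gives
$$\Lambda'(0)\psi=\Theta(\psi x,\psi'(x)v).$$
Take $x=0$, $v=k$ and $\psi=Kc+\mathrm{id}$. Since $\Lambda'(0)$ is additive and $\Theta(c,0)=0$, we get $\Theta(c,k)=\theta k$. This proves (6).

*Symmetry.* Every $k$ is a mixed partial derivative, namely that of $h(gk)$ with $g,h$ at $0$ and increments $\mathrm{id}$. Applying (6) twice therefore gives $\theta\theta k=k$. By (6) and (I),
$$\theta'(k)\bar k=\partial_k\partial_h\big(h'(0)k\big)=\theta\big(\partial_h(h'(0)\bar k)\big)=\theta\theta\bar k=\bar k.$$

Write $[zyx]$ for $\partial_z\partial_y\partial_xt$. By (6), exchanging the two outer derivatives introduces $\theta$. Differentiating (6) shows that exchanging the two inner ones changes nothing, since $\theta'(k)$ is the identity. Hence
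$$[zyx]=\theta[yzx]=\theta[yxz]=[xyz]=[xzy]=\theta[zxy]=\theta[zyx].$$
For $t=x(y(zk))$, with $x,y,z$ at $0$ and increments $\mathrm{id}$, we have $[zyx]=k$. So $\theta=\mathrm{id}$, and mixed partial derivatives commute. Applying this to the term $fx$ gives (F).

*From (2) to (1).* Put $Df(x,v)=f'(x)v$. We have seen (D1) and (D2). Axioms (D3)–(D5) and (D8) follow from (C), (E) and Lemma 2.4. By Lemma 2.4(3), axiom (D6) is (I). Finally, $DDf((x,r),(s,0))$ is the mixed partial derivative of $f(x+y+z)$ at $y=z=0$, with increments $r$ and $s$. This is symmetric in $r$ and $s$, which is (D7).

*From (1) to (2).* Put $f'(x)v=D\mathrm{ev}((f,x),(0,v))$. For a term $t$ with parameters $p$, axioms (D2)–(D5) give
$$\partial_xt\cdot v=Dt((p,x),(0,v)).$$
Then (C) and (Z) follow from (D2)–(D5), and (I) follows from (D6). Condition (E) follows from (D3), together with (D8) applied to $\mathrm{ev}$.

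The two passages between $D$ and the operator are mutually inverse. The given sum is also recovered. By (D2), linear maps preserve it; the sum constructed above is linear and has the same unit; so the two agree by Eckmann–Hilton.

*Between (2) and (3).* An operator as in (2) satisfies (F), so Proposition 2.5 gives a closed theory. If $t$ is linear in a variable $v:1$, then $t=t[ov/v]=ot=0$. So the theory is pointed.

Conversely, in a pointed theory with a derivative, $(Kb)'(*)v$ and $(Kb')'(*)v$ are terms in one context containing the linear variable $v:1$. They are therefore equal, which gives (Z). The theory determines the operator by Theorem 2.12, and the operator determines the theory by Proposition 2.5. ∎

For example, convenient vector spaces and smooth maps form a differential λ-category [5, 16]. So the usual derivative is the only derivative, in the sense of Definition 2.1, on the corresponding theory of smooth and multilinear maps.

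### 3.2 The affine and cartesian calculi

The other two kinds also occur. For the affine kind, take smooth maps between convenient vector spaces, and call a variable linear when the map is affine in it. The derivative is the tangent approximation
$$f'(x)v=fx+Df(x,v-x).$$
For the cartesian kind, take any cartesian closed category whose objects have points. Call every variable linear and put $f'(x)v=fv$. Products of theories realise all combinations of the three kinds.

An affine calculus is always an ordinary one with the origin forgotten.

**Proposition 3.2.** *Suppose that only the affine factors in Theorem 2.10 are non-trivial. Take as objects the sorts equipped with a closed term $0$, and as maps all non-linear terms. Then*
$$Df(x,v)=f'(x)(x+v)-fx$$
*makes this a differential λ-category with negatives, and $f'(x)v=fx+Df(x,v-x)$.*

*Proof.* Give products and function sorts the induced origins. Each origin turns the heap into a group. We check condition (2) of Theorem 3.1 for the new operator.

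Condition (C) follows directly from the old chain rule. Constants are linear for the old operator, which gives (Z).

If $\ell$ is linear for the old operator and preserves the origin, then $D\ell(x,v)=\ell(x+v)-\ell x=\ell v$. This gives (E). It also gives (I): the map $Df(x,-)$ is linear for the old operator, and it preserves the origin because $f'(x)x=fx$.

The same observation shows that the group operation is linear for the new operator. So it is the sum of Theorem 3.1, by Eckmann–Hilton. ∎

The cartesian factor is degenerate in a precise sense.

**Proposition 3.3.** *In any closed theory with a derivative, the terms $\partial_x(f'(x)k)\cdot s$ and $f'(x)k$ have the same cartesian component. If only the cartesian factors are non-trivial, then linear variables admit weakening and contraction.*

*Proof.* By Proposition 2.7, the cartesian component of $\Phi'(x,r)(s,k)$ is that of $\partial_x(f'(x)k)\cdot s$. By Proposition 2.11, with the two derivatives equal, it is unchanged when $r$ and $s$ are exchanged. So it does not depend on $s$. Taking $s=ox$ gives $o(f'(x)k)$, by Lemma 2.4(2), and $o$ is the identity on the cartesian factor.

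For the second claim, use the last row of the table in Theorem 2.10. A term not containing $x$ is linear in $x$. If $t$ is linear in $x$ and in $y$, then $t_{xy}=t[v/x,v/y]$, so $t[x/y]$ is linear in $x$. Now apply Proposition 2.2. ∎

### 3.3 Linear Logic and the untyped calculus

**Corollary 3.4.** *Take a model of intuitionistic Linear Logic with finite products and a zero object. It has at most one derivative. If it has one, then it is enriched in commutative monoids, its products are biproducts, and its co-Kleisli category is a differential λ-category.*

*Proof.* The theory of Example 1.2 is closed and pointed, so Theorems 2.12 and 3.1 apply. The sum is a linear term and is preserved by all linear terms. This gives the enrichment, and finite products in a category enriched in commutative monoids are biproducts. ∎

Thus coherence spaces, whose products are not biproducts, carry no derivative. This holds whatever rule one might propose for repeated variables.

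**Corollary 3.5.** *In a closed theory with a derivative, suppose that $U\Rightarrow U$ is a retract of $U$ in the non-linear part. Then the affine factor at $U$ is trivial.*

*Proof.* Every map $U\to U$, with parameters, has a fixed point. For variables $a,b$, choose $z$ with $z=\Sigma(a,z,b,b)$. In the affine factor this reads $z=z-a+b$, so $a=b$ there. Substitution and the injectivity of $|-|$ extend this to all terms of sort $U$. ∎

This is the familiar clash between fixed points and negatives. So, for the untyped λ-calculus, every derivative is a product of an additive one and a degenerate one. The sums of Ehrhard and Regnier are forced.

### 3.4 Next steps

We have used products to state the chain rule for several variables at once, and function sorts to form the derivative of evaluation. We have no classification without these hypotheses.

We have also assumed that every increment is admissible at every point. Coherent differentiation [8] drops this assumption, and so escapes Corollary 3.4. It would be interesting to know how much of its theory of partial sums is forced by the chain rule.

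Finally, Theorem 2.12 suggests that a derivative on a bicategory of profunctors should be unique up to a unique isomorphism. If so, its coherence conditions could be derived in the same way as the axioms were here.
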